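\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\RCA{\mathsf{RCA}_{0}}
\def\RCAo{\mathsf{RCA}_{0}^{\omega}}
\def\ACA{\mathsf{ACA}_{0}}
\def\WKL{\mathsf{WKL}}
\def\WWKL{\mathsf{WWKL}}
\def\QFAC{\mathsf{QF}\text{-}\mathsf{AC}}
\def\EPA{\mathsf{E}\text{-}\mathsf{PA}^{\omega}}
\def\CODE{\mathsf{CODE}}
\def\BM{\mathsf{BM}}
\def\DOM{\mathsf{DOM}}
\def\IS{\mathsf{I}\Sigma^{0}_{2}}
\def\REC{\mathrm{REC}}
\def\B{\mathfrak{B}}
\def\ov{\overline}

\begin{document}
\title{On the coding theorem behind the Biggest Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann and Sanders link the Big Five of Reverse Mathematics to third-order analysis by way of a coding theorem: given weak K\"onig's lemma $\WKL$, every continuous function on $[0,1]$ has a second-order code. They conjecture that weak weak K\"onig's lemma $\WWKL$ does not suffice. We prove this conjecture and show that, on Baire space, even $\WKL$ does not suffice. We then replace $\WKL$ in the coding theorem by the weakest second-order hypothesis for which the theorem holds. This hypothesis is strictly weaker than $\WKL$ and does not imply $\WWKL$. Finally, although codes are unavailable, $\WWKL$ is equivalent to the Riemann integrability of bounded continuous third-order functions. It does not provide a modulus of integrability for such functions, as it does for codes.
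\end{abstract}
\maketitle

\section{Introduction and preliminaries}
\subsection{Short summary}
In \cite{NS}, Normann and Sanders show that many third-order theorems of analysis are equivalent to the second-order Big Five systems of Reverse Mathematics (RM). The typical proof splits in two. A discontinuous function yields Kleene's quantifier $\exists^{2}$, while a continuous function is replaced by a second-order code. The second case rests on the following \emph{coding theorem} (\cite[Theorem 2.3 and Cor.~2.5]{NS}), where $\RCAo$ is Kohlenbach's base theory.
\begin{center}
\emph{$\RCAo+\WKL$ proves that every continuous $F:[0,1]\to\R$ has a code.}
\end{center}
It is conjectured in \cite[\S2.3.3]{NS} that these coding results are lost when $\WKL$ is weakened to $\WWKL$.\footnote{Theorem 2.3 of \cite{NS} is phrased in terms of moduli of uniform continuity, and in that form it implies $\WKL$ by \cite[IV.2.3]{Sim}. The substance of the conjecture is the existence of codes.} We prove this conjecture and determine exactly which second-order theories can take the place of $\WKL$.

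\subsection{Aim and motivation}
Let $\CODE([0,1])$ state that every continuous $F:[0,1]\to\R$ has a code. Let $\CODE(2^{\N})$ and $\CODE(\N^{\N})$ state the same for $\N$-valued functions on Cantor and Baire space. These principles become trivial when higher-order objects are interpreted as codes, so no reversal to $\WKL$ is possible. The meaningful question is which second-order axioms \emph{suffice} to prove them.

\smallskip

Besides the coding theorem, the closest earlier work is Kohlenbach's \cite[\S4]{K1}. He shows that $\WKL$ suffices for Cantor space and arithmetical comprehension for Baire space, while $\EPA+\QFAC^{1,0}$ does not prove $\CODE(\N^{\N})$. Here $\EPA$ is extensional Peano arithmetic in all finite types, with all of G\"odel's recursors. To our knowledge, no weaker sufficient hypothesis has been found since; see \cite[\S1.1]{San} for a recent account. We obtain the following results.
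\begin{enumerate}
\renewcommand{\theenumi}{\Alph{enumi}}
\item Over $\RCAo$, both $\CODE([0,1])$ and $\CODE(2^{\N})$ are equivalent to the disjunction $\WKL\vee\CODE(\N^{\N})$ (Theorem \ref{equiv}).
\item There is an explicit second-order sentence $\BM$ such that, for \emph{every} second-order theory $T\supseteq\RCA$, we have (Theorem \ref{main}):
\[
\RCAo+T\vdash\CODE([0,1])\quad\text{if and only if}\quad T\vdash\WKL\vee\BM.
\]
\item Given $\Sigma^{0}_{2}$-induction, $\BM$ implies the existence of dominating functions (Theorem \ref{dom}). Hence $\WWKL$ does not yield $\CODE([0,1])$ and $\WKL$ does not yield $\CODE(\N^{\N})$. Both facts persist over $\EPA+\QFAC^{1,0}+\QFAC^{0,1}$ (Theorem \ref{epa}).
\item The hypothesis $\WKL\vee\BM$ does not imply $\WWKL$ (Theorem \ref{cons}). In fact, $\WKL$ is not optimal even among $\Pi^{1}_{2}$-sentences (Corollary \ref{pi12}).
\item Over $\RCAo$, $\WWKL$ is equivalent to the Riemann integrability of bounded continuous (or cadlag) functions (Theorem \ref{riemann}). It does not prove that uniformly continuous functions $[0,1]\to[0,1]$ have a modulus of integrability (Theorem \ref{nomod}).
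\end{enumerate}
Regarding (E), the equivalence for \emph{codes} is known from \cite{SY}. For third-order functions, integrability is derived from $\WKL$ in \cite[Theorems 2.8 and 2.20]{NS}, and for a larger class of functions from $\WKL+\QFAC^{0,1}$ in \cite[\S1.2]{ST}. Item (E) shows that the phenomenon of \cite{NS} reaches down to $\WWKL$, but that at this level dropping codes can change the status of an ordinary theorem.

\smallskip

Our methods draw on \emph{Banach--Mazur computability}, where one only asks that computable sequences be mapped to computable sequences. Friedberg \cite{Fr} constructed such a functional that is not computable from indices. Hertling \cite{He} did the same on the reals, and Bauer and Simpson \cite{BS} on general metric spaces. These results concern the computable points, among which $\WWKL$ fails. Lemma \ref{obstruct} and Theorem \ref{nomod} develop Friedberg's idea for other models. The extension step in Theorem \ref{equiv} is in the spirit of \cite{BS}, and the structure in Lemma \ref{bmodel} is a relativised form of Mulry's generalised Banach--Mazur functionals \cite{Mu}.

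\subsection{Preliminaries}
We assume familiarity with \cite{Sim} and \cite{K2}. Recall that $\RCAo$ consists of basic arithmetic, the combinators, the recursor $\mathbf{R}_{0}$, extensionality, quantifier-free induction, and the choice axiom $\QFAC^{1,0}$. Continuity always means pointwise epsilon-delta continuity.

\subsubsection{Some definitions}
We write $\ov{x}n$ for the initial segment of $x$ of length $n$, $*$ for concatenation, and $[\sigma]$ for the set of infinite extensions of the string $\sigma$. The $\omega$-model of $X$-computable functions is $\REC(X)$. A \emph{class} is a definable collection that need not exist as a set.

\begin{defi}[Codes]\label{codes}
A \emph{code} for $Y:\N^{\N}\to\N$ is a set $B$ of strings such that $Y$ is constant on $[\sigma]$ for each $\sigma\in B$, and every $x$ has an initial segment in $B$. The definition for $2^{\N}$ is the same.

A \emph{code} for $F:[0,1]\to\R$ is a $\Sigma^{0}_{1}$-class of rational quadruples $(a,r,b,s)$, with $a\in[0,1]$ and $r,s>0$, such that:
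\begin{itemize}
\item for each of them, $|x-a|<r$ implies $|F(x)-b|\le s$, for all $x\in[0,1]$;
\item for all $x\in[0,1]$ and $k$, one of them satisfies $|x-a|<r$ and $s<2^{-k}$.
\end{itemize}
\end{defi}
In $\RCAo$, these are readily converted to and from the codes of \cite[II.6.1]{Sim}. A $\Sigma^{0}_{1}$-class may be used in place of $B$: pass to the set of $\tau$ that extend a string enumerated within $|\tau|$ steps.

\subsubsection{Some known results}
We use the following facts.
\begin{enumerate}
\renewcommand{\theenumi}{F\arabic{enumi}}
\item\label{F1} $\RCAo+\WKL$ proves $\CODE([0,1])$ and $\CODE(2^{\N})$ (\cite[Cor.~2.5]{NS}, \cite[Prop.~4.10]{K1}). It also proves that cadlag functions on $[0,1]$ are Riemann integrable (\cite[Theorem 2.20]{NS}).
\item\label{F2} Over $\RCAo$, a discontinuous function on $\N^{\N}$ or $[0,1]$ yields $(\exists^{2})$ and hence $\ACA$ (\cite[\S3]{K2}). Thus, if $\ACA$ fails, all such functions are continuous. In that case $\QFAC^{0,1}$ holds, as witnesses can be taken of the form $\sigma*0^{\omega}$.
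\item\label{F3} If $\ACA$ fails, there is a $\Sigma^{0}_{1}$-class $A$ that is not a set. We reserve the letter $A$ for such a class, with increasing finite approximations $A_{s}$. By bounded $\Sigma^{0}_{1}$-comprehension, each $A\cap[0,b)$ is a finite set.
\item\label{F4} Let $R$ be Martin-L\"of random, let $X_{m}$ be the join of its first $m+1$ columns, and put $S_{R}:=\bigcup_{m}\REC(X_{m})$. Then $X_{m}$ is random, the next column is random relative to $X_{m}$, and $S_{R}\models\WWKL$ (van Lambalgen, Ku\v{c}era; see \cite{DH}). A random set that does not compute $\emptyset'$ computes no set of PA degree (\cite{Ste}). So if $\emptyset'\notin S_{R}$, then $S_{R}\not\models\WKL$.
\end{enumerate}

\section{Main results}
\subsection{Introduction}
We first reduce all coding principles to Baire space (Section \ref{s1}) and isolate their second-order content (Section \ref{s2}). We then bound this content from below (Section \ref{s3}) and from above (Section \ref{s4}). Riemann integration is treated in Section \ref{s5}.

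\subsection{From the unit interval to Baire space and back}\label{s1}
The next theorem shows that coding on a compact space either comes from compactness or is as hard as coding on Baire space.

\begin{thm}[$\RCAo$]\label{equiv}
The following are equivalent.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $\CODE([0,1])$.
\item For continuous $F:[0,1]\to[0,1]$, there is a $\Sigma^{0}_{1}$-class of open rational intervals whose union meets $[0,1]$ exactly in $\{x:F(x)>0\}$.
\item $\CODE(2^{\N})$.
\item $\WKL\vee\CODE(\N^{\N})$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (a) implies (b), so all items hold under $\WKL$ by \eqref{F1}. We therefore assume $\neg\WKL$. By \eqref{F2}, all functions defined below are continuous.

\smallskip

First of all, assume $\CODE(\N^{\N})$. Item (c) follows by composing with the retraction $x\mapsto\lambda n.\min(x(n),1)$. For (a), let $(q_{i})_{i\in\N}$ enumerate $\Q\cap[0,1]$. Call $\sigma$ \emph{good} if $|q_{\sigma(i)}-q_{\sigma(i+1)}|<2^{-i}$ whenever $i+1<|\sigma|$. Let $\pi(x)$ be the limit of $(q_{x(i)})_{i\in\N}$, where this sequence is frozen as soon as $x$ ceases to be good. Given $F$, let $Y(k*x)$ be the $k$-th rational approximation of $F(\pi(x))$, and let $B$ be a code for $Y$. Consider the quadruples
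\[
\big(q_{\sigma(n)},\ 2^{-n-1},\ Y(k*\sigma*0^{\omega}),\ 2^{-k}\big),
\]
where $\sigma$ is good, $|\sigma|=n+1$, and $k*\sigma$ extends a member of $B$. Every $u\in[0,1]$ has a name $x_{u}$ with $|u-q_{x_{u}(i)}|<2^{-i-1}$ for all $i$. Its initial segments are good, which gives the second condition on codes. If $|u-q_{\sigma(n)}|<2^{-n-1}$, replace the first $n+1$ entries of $x_{u}$ by $\sigma$. The result is some $x\in[\sigma]$ with $\pi(x)=u$, which gives the first condition.

\smallskip

Secondly, consider the following consequence of (c).
\begin{itemize}
\item[$(*)$] For $Z:2^{\N}\to\{0,1\}$, there is a $\Sigma^{0}_{1}$-class $U$ of binary strings such that $Z(p)=1$ if and only if $p$ has an initial segment in $U$.
\end{itemize}
We show that $(*)$ also follows from (b). Put $c(p):=\sum_{n}2p(n)3^{-n-1}$. For binary $\sigma$, let $J_{\sigma}:=[c(\sigma0^{\omega}),c(\sigma1^{\omega})]$. Its \emph{gap} is $(l_{\sigma},r_{\sigma}):=(c(\sigma01^{\omega}),c(\sigma10^{\omega}))$, of length $d_{\sigma}$. Let $\varphi_{\sigma}$ equal $Z(\sigma01^{\omega})$ up to $l_{\sigma}+d_{\sigma}/3$, equal $Z(\sigma10^{\omega})$ from $r_{\sigma}-d_{\sigma}/3$ on, and be affine in between.

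Given a name of $x\in[0,1]$, we walk through the binary tree, starting at the root. At $\sigma$, compute a rational $x'$ with $|x-x'|<d_{\sigma}/6$. Move to $\sigma0$ if $x'<l_{\sigma}+d_{\sigma}/6$, move to $\sigma1$ if $x'>r_{\sigma}-d_{\sigma}/6$, and halt otherwise. If the walk halts at $\sigma$, put $a:=\sigma01^{\omega}$ and $b:=\sigma10^{\omega}$. If it never halts, let $a=b$ be the path it follows. Both $a$ and $b$ are primitive recursive in $x$. If $Z(a)=Z(b)$, let $F(x)$ be this value. Otherwise the walk halts, $\QFAC^{1,0}$ finds the node $\sigma$ where it does, and we put $F(x):=\varphi_{\sigma}(x)$.

We check that $F(x)$ does not depend on the name of $x$. If $x$ lies in no gap, the walk never halts, $x=c(a)$, and $F(x)=Z(a)$. If $x$ lies in the gap of $\sigma$, the walk reaches $\sigma$. Should it halt there, then $F(x)=\varphi_{\sigma}(x)$. Should it move to $\sigma0$, then $l_{\sigma}<x<l_{\sigma}+d_{\sigma}/3$ and all later moves are to the right. Hence $F(x)=Z(\sigma01^{\omega})=\varphi_{\sigma}(x)$. The move to $\sigma1$ is symmetric.

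Thus $F$ is a function on $[0,1]$ with $F\circ c=Z$. Apply (b), and let $U$ consist of those $\sigma$ for which $J_{\sigma}$ lies inside one of the resulting intervals. This proves $(*)$.

\smallskip

Finally, we derive $\CODE(\N^{\N})$ from $(*)$. Fix an infinite binary tree with no path. There are infinitely many minimal strings outside it; list them without repetition as $\kappa_{0},\kappa_{1},\dots$. For a finite or infinite sequence $x$, put $\kappa_{x}:=\kappa_{x(0)}*\kappa_{x(1)}*\cdots$. Every $p\in2^{\N}$ extends exactly one $\kappa_{i}$, so $\QFAC^{1,0}$ and $\mathbf{R}_{0}$ provide a functional inverse to $x\mapsto\kappa_{x}$. Given $Y:\N^{\N}\to\N$, we may thus define $Z$ by
\[
Z(\kappa_{n*x})=1\leftrightarrow Y(x)=n.
\]
With $U$ as in $(*)$, the strings $\sigma$ such that some $\kappa_{n*\sigma}$ extends a member of $U$ form a code for $Y$.
\end{proof}

\subsection{The weakest second-order hypothesis}\label{s2}
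A continuous functional on Baire space is determined by its values at the points $\sigma*0^{\omega}$. The following second-order definition records what else $\RCAo$ knows about these values.

\begin{defi}[$\RCA$]
Let $f:\N^{<\N}\to\N$ satisfy $f(\sigma*0)=f(\sigma)$ for all $\sigma$.
\begin{itemize}
\item A string $\sigma$ is \emph{stable} for $f$ if $f(\tau)=f(\sigma)$ for all $\tau\supseteq\sigma$.
\item We call $f$ a \emph{trace} if every $x\in\N^{\N}$ has a stable initial segment. We write $f[x]$ for the value of $f$ on such a segment.
\item A trace is \emph{sequential} if for every sequence $(x_{i})_{i\in\N}$, the function $i\mapsto f[x_{i}]$ exists.
\item A \emph{code} for $f$ is a set of stable strings containing an initial segment of every $x$.
\end{itemize}
The sentence $\BM$ (for Banach--Mazur) states that every sequential trace has a code.
\end{defi}
Note that $\ACA$ proves $\BM$, as the stable strings then form a set. Note also that $f(\sigma)=f[\sigma*0^{\omega}]$. Hence $\sigma$ is stable exactly if $x\mapsto f[x]$ is constant on $[\sigma]$.

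\smallskip

We now show that sequentiality is the only constraint imposed by $\RCAo$.

\begin{lem}\label{bmodel}
Let $M=(N,S)$ be a model of $\RCA$, with $S$ its collection of functions. There is a model $\B(M)$ of $\RCAo$ with second-order part $M$, whose objects of type $2$ and $1\to1$ are exactly the maps that send sequences in $M$ to sequences in $M$.
\end{lem}
\begin{proof}
For each type $\rho$, we define a domain $D_{\rho}$ and a collection $Q_{\rho}$ of maps $N\to D_{\rho}$. Put $D_{0}:=N$ and $Q_{0}:=S$. Let $Q_{\rho\to\nu}$ consist of those $u$ that assign to each $i\in N$ a function $u(i):D_{\rho}\to D_{\nu}$ in such a way that
\[
\big(i\mapsto u(r(i))(v(i))\big)\in Q_{\nu}\quad\text{for all }r\in S\text{ and }v\in Q_{\rho}.
\]
Let $D_{\rho\to\nu}$ be the set of all $u(i)$ with $u\in Q_{\rho\to\nu}$. Each $Q_{\rho}$ is closed under $u\mapsto u\circ r$ for $r\in S$, and so contains all constant sequences. It follows that $a\in D_{\rho\to\nu}$ if and only if $a\circ v\in Q_{\nu}$ for all $v\in Q_{\rho}$. Using the pairing function, $D_{1}=S$, and $Q_{1}$ consists of the sequences of functions coded in $S$.

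Let $t(x_{1},\dots,x_{k})$ be a $\lambda$-term built from the arithmetical operations and $\mathbf{R}_{0}$. We claim that $i\mapsto t(v_{1}(i),\dots,v_{k}(i))$ belongs to $Q$ whenever $v_{1},\dots,v_{k}$ do, at the appropriate types. The proof is by induction on $t$. For application, take $r$ to be the identity. For abstraction, apply the induction hypothesis to $v_{1}\circ r,\dots,v_{k}\circ r,v$. For the arithmetical operations and $\mathbf{R}_{0}$, use that $S$ is closed under composition and primitive recursion with parameters.

Thus all terms are interpreted. Extensionality holds because the objects are functions. A quantifier-free formula with parameters defines a set in $M$, so quantifier-free induction holds. Finally, suppose that $Y\in D_{1\to(0\to0)}$ satisfies $(\forall x)(\exists n)(Y(x,n)=0)$. For $v\in Q_{1}$, the function $(i,n)\mapsto Y(v(i),n)$ is in $S$, and hence so is $i\mapsto(\mu n)(Y(v(i),n)=0)$. So $x\mapsto(\mu n)(Y(x,n)=0)$ is in $D_{2}$, and $\QFAC^{1,0}$ holds.
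\end{proof}

\begin{thm}\label{main}
Let $T\supseteq\RCA$ be any theory in the language of second-order arithmetic.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $\RCAo+T$ proves $\CODE(\N^{\N})$ if and only if $T$ proves $\BM$.
\item $\RCAo+T$ proves $\CODE([0,1])$ if and only if $T$ proves $\WKL\vee\BM$.
\end{enumerate}
Both items remain true when $\QFAC^{0,1}$ is added to $\RCAo$.
\end{thm}
\begin{proof}
If $Y:\N^{\N}\to\N$ is continuous, then $f(\sigma):=Y(\sigma*0^{\omega})$ is a sequential trace with $f[x]=Y(x)$, and $f$ and $Y$ have the same codes. So $\RCAo+\BM$ proves $\CODE(\N^{\N})$.

Conversely, let $M\models T$ contain a sequential trace $f$ with no code. Then $x\mapsto f[x]$ is a continuous functional of $\B(M)$ with no code. As $\ACA$ fails in $M$, the model $\B(M)$ satisfies $\QFAC^{0,1}$ by \eqref{F2}. This proves (i).

For (ii), combine the same two arguments with Theorem \ref{equiv}, taking $M$ to be a model of $T+\neg\WKL+\neg\BM$ in the second one.
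\end{proof}

\subsection{Axioms that do not suffice}\label{s3}
In this section we produce sequential traces without codes. Assume $\neg\ACA$, let $A$ be as in \eqref{F3}, and let $(V_{j})_{j\in\N}$ be a sequence of subtrees of $\N^{<\N}$. Define the $\{0,1\}$-valued class function $Y$ by
\begin{equation}\label{Y}
Y(j*x)=1\ \leftrightarrow\ (\exists n)\big(\ov{x}n\in V_{j}\wedge j\in A_{n+x(n)}\big).
\end{equation}
Call such an $n$ a \emph{witness}. We make three observations.
\begin{itemize}
\item[$(\alpha)$] If $j\notin A$, there is no witness.
\item[$(\beta)$] If $j\in A_{s}$ and there is a witness $n>s$, then $s$ is also a witness.
\item[$(\gamma)$] If $\ov{x}n\notin V_{j}$, all witnesses are below $n$.
\end{itemize}
By $(\alpha)$ and $(\beta)$, each value of $Y$ is determined by an initial segment of its argument.

\begin{lem}[$\RCA+\neg\ACA$]\label{obstruct}
Suppose that each $V_{j}$ has a path. Suppose also that for every sequence $(x_{i})_{i\in\N}$, there is $b$ such that no $x_{i}$ is a path through any $V_{j}$ with $j\ge b$. Then $\sigma\mapsto Y(\sigma*0^{\omega})$ is a sequential trace with no code.
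\end{lem}
\begin{proof}
Given a sequence $(j_{i}*x_{i})_{i\in\N}$, take $b$ as in the lemma for $(x_{i})_{i\in\N}$. For each $i$, at least one of the following holds:
\begin{itemize}
\item $j_{i}<b$ and $j_{i}$ is not in the finite set $A\cap[0,b)$;
\item $j_{i}\in A_{s}$ for some $s$;
\item $\ov{x_{i}}n\notin V_{j_{i}}$ for some $n$.
\end{itemize}
We can search for one of these, after which $(\alpha)$, $(\beta)$, or $(\gamma)$ computes $Y(j_{i}*x_{i})$. So the values of $Y$ along any sequence exist as a function. In particular, $f(\sigma):=Y(\sigma*0^{\omega})$ exists and is a sequential trace with $f[x]=Y(x)$.

Suppose that $B$ is a code for $f$. We claim that
\[
j\notin A\ \leftrightarrow\ (\exists\sigma\in V_{j})\big(j*\sigma\text{ extends a member of }B\text{ and }f(j*\sigma)=0\big).
\]
For the forward direction, take a long initial segment of a path through $V_{j}$. For the converse, let $\sigma$ be as on the right and suppose $j\in A_{s}$. Then $f(j*\sigma*s)=1$, with witness $|\sigma|$, although $j*\sigma$ is stable. By the claim and $\Delta^{0}_{1}$-comprehension, $A$ is a set, which is a contradiction.
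\end{proof}

Next, the principle $\DOM$ (see \cite{HRSZ}) states that for every $X$, there is a function that eventually dominates each total $X$-computable function. We write $\IS$ for $\Sigma^{0}_{2}$-induction.

\begin{thm}[$\RCA+\IS$]\label{dom}
The sentence $\BM$ implies $\DOM$, and hence induction for all arithmetical formulas.
\end{thm}
\begin{proof}
As $\ACA$ implies $\DOM$, we may assume $\neg\ACA$. Fix $X$. Put $\sigma\in V_{j}$ if, for all $e<j$ and $n<|\sigma|$, we have $\Phi_{e}^{X}(n)\le\sigma(n)$ whenever $\Phi_{e}^{X}(0),\dots,\Phi_{e}^{X}(n)$ all converge within $|\sigma|$ steps.

We show that $V_{j}$ has a path. By $\IS$, the set $D$ of those $e<j$ with $\Phi_{e}^{X}$ total exists, and there is $n_{0}$ such that every $\Phi_{e}^{X}$ with $e<j$ and $e\notin D$ diverges somewhere below $n_{0}$. Let $c$ bound all convergent values $\Phi^{X}_{e}(n)$ with $e<j$ and $n<n_{0}$. Then $n\mapsto c+\sum_{e\in D}\Phi_{e}^{X}(n)$ is a path.

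By $\BM$ and Lemma \ref{obstruct}, some sequence $(x_{i})_{i\in\N}$ contains paths through $V_{j}$ for unboundedly many $j$. Then $g(n):=\max_{i\le n}x_{i}(n)$ eventually dominates every total $\Phi_{e}^{X}$.

The last claim is a known property of $\DOM$ (see \cite{HRSZ}). Indeed, for bounded $\theta$ with parameter $X$, the formula $(\forall n)(\exists k)\theta$ is equivalent to
\[
(\exists n_{0})(\forall n_{1}\ge n_{0})(\forall n\le n_{1})(\exists k\le g(n_{1}))\theta.
\]
Iterating, every arithmetical formula is equivalent to a $\Sigma^{0}_{2}$-formula with parameters.
\end{proof}

\begin{cor}\label{zoo}
Let $T\supseteq\RCA+\IS$ be a second-order theory, and let $T^{\omega}$ be $\RCAo+\QFAC^{0,1}+T$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item If $T^{\omega}$ proves $\CODE([0,1])$, then $T$ proves $\WKL\vee\DOM$.
\item If $T^{\omega}$ proves $\CODE(\N^{\N})$, then $T$ proves $\DOM$ and all of Peano arithmetic.
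\end{enumerate}
In particular, $\WWKL$ does not yield $\CODE([0,1])$, even together with the existence of $n$-random sets relative to every set, for all $n$. Also, $\WKL$ together with Ramsey's theorem for pairs does not yield $\CODE(\N^{\N})$.
\end{cor}
\begin{proof}
Items (i) and (ii) follow from Theorems \ref{main} and \ref{dom}. By Martin's theorem, a set computing a function that dominates all computable functions is high. Almost every $R$ is not high, does not compute $\emptyset'$, and has each column arithmetically random relative to the earlier ones (see \cite{DH}). For such $R$, the model $S_{R}$ from \eqref{F4} satisfies the stated randomness axioms, but neither $\WKL$ nor $\DOM$. Finally, by \cite{CJS} and the low basis theorem, $\WKL$ and Ramsey's theorem for pairs have a common $\omega$-model consisting of low$_{2}$ sets, and $\DOM$ fails there.
\end{proof}

This proves the conjecture from \cite{NS}. A second type structure, modelled on the hereditarily recursive operations (see \cite{Tr}), accommodates all of G\"odel's recursors.

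\begin{thm}\label{epa}
Let $E$ be $\EPA+\QFAC^{1,0}+\QFAC^{0,1}$. Then $E+\WWKL$ does not prove $\CODE([0,1])$, and $E+\WKL$ does not prove $\CODE(\N^{\N})$.
\end{thm}
\begin{proof}
Let $X_{0}<_{T}X_{1}<_{T}\cdots$ be uniformly $\emptyset'$-computable and put $S:=\bigcup_{m}\REC(X_{m})$. As the chain is strictly increasing, $\emptyset'\notin S$. We build a model of $E+\neg\CODE(\N^{\N})$ with second-order part $S$.

\smallskip

First of all, we define domains $D_{\rho}$ and relations $e\Vdash_{m}a$, read as `$e$ is an $m$-realiser of $a$'. Let $D_{0}$ be the natural numbers, with $e\Vdash_{m}a$ if $e=a$. For a function $a:D_{\rho}\to D_{\nu}$, put $e\Vdash_{m}a$ if $\Phi_{e}^{X_{m}}(d)$ converges to an $m$-realiser of $a(b)$ whenever $b\in D_{\rho}$ and $d\Vdash_{m}b$. Let $D_{\rho\to\nu}$ consist of the functions that have an $m$-realiser for all sufficiently large $m$. Then $D_{1}=S$.

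The usual indices for the combinators and recursors work for every $m$. In particular, each partial application of such a constant has an $m$-realiser as soon as its arguments do, and so belongs to the structure. Unbounded search gives $\QFAC^{1,0}$ in the same way. Extensionality and full induction are clear, and $\QFAC^{0,1}$ follows from \eqref{F2}.

\smallskip

Secondly, write $X_{j}(k)=\lim_{s}\chi(j,k,s)$ with $\chi$ computable. Put $\sigma\in V_{j}$ if
\[
\sigma(n)\ge n\quad\text{and}\quad\chi(j,k,\sigma(n))=\chi(j,k,\sigma(k))\qquad\text{for all }k\le n<|\sigma|.
\]
Any path $y$ satisfies $X_{j}(k)=\chi(j,k,y(k))$, and so computes $X_{j}$. Conversely, $X_{j}$ computes a path: let $y(n)$ be the least $s\ge n$ at which $\chi(j,\cdot,s)$ agrees with $X_{j}$ up to $n$. Hence $V_{j}$ has a path in $S$, but none in $\REC(X_{m})$ if $j>m$.

Take $Y$ as in \eqref{Y} with $A=\emptyset'$. The search in Lemma \ref{obstruct}, with $b=m+1$, is an $m$-realiser of $Y$. So $Y\in D_{2}$, and $Y$ has no code in $S$ by the same lemma.

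\smallskip

Finally, the uniform low basis theorem provides such a chain in which $X_{m+1}$ has PA degree relative to $X_{m}$. Then $S\models\WKL$. Alternatively, take the chain from \eqref{F4} for a $\emptyset'$-computable random set $R$. Then $S\models\WWKL+\neg\WKL$, and $\CODE([0,1])$ fails by Theorem \ref{equiv}.
\end{proof}

\subsection{Below weak K\"onig's lemma}\label{s4}
The previous section might suggest that $\WKL$ is the optimal hypothesis in the coding theorem. We show that it is not, using the familiar forcing that adds a generic enumeration of the ground model.

\smallskip

Fix a countable model $M=(N,S)$ of $\RCA$; `finite' means finite in the sense of $M$. A \emph{condition} is a finite sequence $p=(p_{0},\dots,p_{|p|-1})$ of functions, coded in $S$. Conditions are ordered by end-extension. A \emph{piece} is a finite partial function $\tau$ from $N\times N$ to $N$. It is \emph{compatible} with $p$ if $\tau(i,n)=p_{i}(n)$ whenever $i<|p|$ and $\tau(i,n)$ is defined. In that case, $p+\tau$ is the shortest extension of $p$ that includes $\tau$, with all other new values set to $0$.

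We take a chain of conditions meeting the following dense sets.
\begin{enumerate}
\renewcommand{\theenumi}{D\arabic{enumi}}
\item\label{D1} For $x\in S$ and $n\in N$: the conditions of length at least $n$ that have $x$ as an entry.
\item\label{D2} For each uniformly $\Sigma^{0}_{1}$ family $(W_{n})_{n\in N}$ of classes of pieces: the conditions $p$ such that either some $W_{n}$ has no member compatible with $p$, or every extension of $p$ is compatible with a member of each $W_{n}$.
\item\label{D3} For $b\in N$ and a $\Sigma^{0}_{1}$-formula $\psi(i,\tau)$ that is monotone in $\tau$: the conditions $p+\tau$, where $\tau$ maximises the number of $i<b$ with $\psi(i,\tau)$ among the pieces compatible with $p$. The maximum exists by $\Sigma^{0}_{1}$-induction.
\end{enumerate}
The union of the chain is a function $G:N\times N\to N$ whose columns $G_{i}$ are exactly the members of $S$. Let $M[G]$ consist of the functions that are $\Delta^{0}_{1}$-definable from $G$. By \eqref{D2}, we have:
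\begin{itemize}
\item[$(\dagger)$] If each $W_{n}$ has a member included in $G$, then there is a condition $p$ all of whose extensions are compatible with a member of each $W_{n}$.
\end{itemize}

\begin{lem}\label{force}
The structure $M[G]$ is a model of $\RCA$ extending $M$. Moreover:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item A tree in $M$ that has a path in $M[G]$ has a path in $M$.
\item If $f$ is a trace in $M$ and $i\mapsto f[G_{i}]$ belongs to $M[G]$, then $f$ has a code in $M$.
\end{enumerate}
\end{lem}
\begin{proof}
Every finite restriction of $G$ is a piece. So a $\Sigma^{0}_{1}$-formula in $G$ can be written as $(\exists\tau\subset G)\psi(i,\tau)$, with $\psi$ as in \eqref{D3}. Let $p+\tau\subset G$ be provided by \eqref{D3} for the bound $b$. For $i<b$, the formula holds if and only if $\psi(i,\tau)$ does, since otherwise a larger piece of $G$ would contradict maximality. This gives bounded $\Sigma^{0}_{1}$-comprehension, and hence $\Sigma^{0}_{1}$-induction, relative to $G$. By \cite[IX.1.8]{Sim}, $M[G]\models\RCA$. Each of its functions has the form $\Phi^{G}$ for a Turing functional $\Phi$ of $M$.

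\smallskip

For (i), let $\Phi^{G}$ be a path through $V$. Let $W_{n}$ consist of the pieces $\tau$ such that $\Phi^{\tau}(0),\dots,\Phi^{\tau}(n-1)$ converge and form a string in $V$. Take $p$ as in $(\dagger)$. Working in $M$, put $\tau_{0}:=\emptyset$ and $\tau_{n+1}:=\tau_{n}\cup\tau$, where $\tau$ is the first member of $W_{n+1}$ found to be compatible with $p+\tau_{n}$. The strings computed from the $\tau_{n}$ form a path through $V$ in $M$.

\smallskip

For (ii), let $\Phi^{G}(i)=f[G_{i}]$ for all $i$. Let $W_{i,k}$ consist of the pieces $\tau$ whose $i$-th column begins with a string $\sigma$ such that $|\sigma|\ge k$ and $\Phi^{\tau}(i)=f(\sigma)$. Take $p$ as in $(\dagger)$ and put $\ell:=|p|$. For $x\in S$, write $p^{\frown}x$ for $p$ followed by the entry $x$. We claim:
\begin{center}
if $\tau$ is compatible with $p^{\frown}x$ and $\Phi^{\tau}(\ell)$ converges, then $\Phi^{\tau}(\ell)=f[x]$.
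\end{center}
Indeed, let $\ov{x}k$ be stable and let $\tau'\in W_{\ell,k}$ be compatible with $(p^{\frown}x)+\tau$. Then $\tau\cup\tau'$ is a piece, so $\Phi^{\tau}(\ell)=\Phi^{\tau'}(\ell)=f[x]$.

Now let $B$ be the $\Sigma^{0}_{1}$-class of strings $\sigma$ for which there is a piece $\tau$, compatible with $p$, such that $\Phi^{\tau}(\ell)$ converges and the $\ell$-th column of $\tau$ is included in $\sigma$. By the claim, $x\mapsto f[x]$ is constant on $[\sigma]$ for $\sigma\in B$, so $\sigma$ is stable. Every $x\in S$ has an initial segment in $B$, because $p^{\frown}x$ is compatible with a member of $W_{\ell,0}$.
\end{proof}

Following \cite{HS}, a sentence is \emph{restricted $\Pi^{1}_{2}$} if it has the form $(\forall X)(\varphi(X)\to(\exists Z)\theta(X,Z))$, with $\varphi$ arithmetical and $\theta\in\Sigma^{0}_{3}$. Both $\WKL$ and $\WWKL$ are of this form.

\begin{thm}\label{cons}
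The system $\RCA+\BM$ is conservative over $\RCA$ for restricted $\Pi^{1}_{2}$-sentences. In particular, $\WKL\vee\BM$ does not imply $\WWKL$.
\end{thm}
\begin{proof}
Let $M_{0}\models\RCA$ be countable. Put $M_{n+1}:=M_{n}[G^{n}]$, with $G^{n}$ as above, and let $M^{*}\models\RCA$ be the union of these models. By Lemma \ref{force}(i), a tree in $M_{n}$ with a path in $M^{*}$ has a path in $M_{n}$. The solutions of a $\Pi^{0}_{2}$-formula, paired with Skolem functions, are the paths through a tree. Hence:
\begin{itemize}
\item[$(\ddagger)$] A $\Sigma^{0}_{3}$-formula $\theta(z)$ with parameters in $M_{n}$ that has a solution in $M^{*}$ has one in $M_{n}$.
\end{itemize}
Thus a restricted $\Pi^{1}_{2}$-sentence that fails in $M_{0}$ also fails in $M^{*}$.

It remains to verify $\BM$ in $M^{*}$. Let $f\in M_{n}$ be a sequential trace in $M^{*}$. Then $f$ is a trace in $M_{n}$, and $z(i):=f[G^{n}_{i}]$ exists in $M^{*}$. This $z$ is the unique solution of the $\Pi^{0}_{2}$-formula
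\[
(\forall i,k)(\exists m\ge k)\big(f(\ov{G^{n}_{i}}m)=z(i)\big),
\]
so $z\in M_{n+1}$ by $(\ddagger)$. By Lemma \ref{force}(ii), $f$ has a code $B$ in $M_{n}$. The tree of strings with no initial segment in $B$ has no path in $M_{n}$, and hence none in $M^{*}$. So $B$ is a code for $f$ in $M^{*}$.
\end{proof}

Most axioms of RM are $\Pi^{1}_{2}$, while $\BM$ is syntactically more complex. This difference is not responsible for the previous result.

\begin{cor}\label{pi12}
There is a $\Pi^{1}_{2}$-sentence that follows from $\WKL$, does not imply $\WWKL$ over $\RCA$, and implies $\CODE([0,1])$ over $\RCAo$.
\end{cor}
\begin{proof}
For $M=\REC(X)$, the sets \eqref{D3} are not needed. Conditions are named by lists of $X$-indices, and the sets \eqref{D1} and \eqref{D2} are uniformly arithmetical in $X$. Meeting them in turn, always by the least available name, produces a function $\Gamma(X)$ such that the relation $G=\Gamma(X)$ is arithmetical.

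Call $(X,G)$ a \emph{step} if these are the last two terms of a finite sequence $\emptyset,\Gamma(\emptyset),\Gamma(\Gamma(\emptyset)),\dots$. This is a $\Sigma^{1}_{1}$-property. Let $\Theta$ be the conjunction of the following statements.
\begin{enumerate}
\item For every $f$, there is a step $(X,G)$ with $f\le_{T}X$.
\item Let $(X,G)$ be a step, and let $f\le_{T}X$ satisfy $f(\sigma*0)=f(\sigma)$ for all $\sigma$. Let $z$ be such that each $G_{i}$ has a stable initial segment on which $f$ equals $z(i)$. Then some $X$-computable set of stable strings contains an initial segment of each $G_{i}$.
\item If $(X,G)$ is a step and $B\le_{T}X$ contains an initial segment of each $G_{i}$, then $B$ contains an initial segment of every $x$.
\end{enumerate}
The first statement is $\Pi^{1}_{2}$ and the other two are $\Pi^{1}_{1}$. Applying them in order shows that $\RCA+\Theta$ proves $\BM$.

By the proof of Theorem \ref{cons}, $\Theta$ holds in the model $M^{*}$ built from $\REC(\emptyset)$ using $\Gamma$, and $\WWKL$ fails there. By Theorem \ref{main}, the prenex form of $\WKL\vee\Theta$ is as required.
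\end{proof}

\subsection{Equivalences for weak weak K\"onig's lemma}\label{s5}
By Corollary \ref{zoo}, results about $\WWKL$ cannot be lifted to third-order functions by passing to codes. For Riemann integration, we use random sampling instead.

We call $F$ \emph{Riemann integrable} if its Riemann sums converge to a real as the mesh tends to $0$. A \emph{modulus of integrability} is a function $g$ such that any two Riemann sums of mesh at most $2^{-g(k)}$ differ by less than $2^{-k}$.

\smallskip

First of all, we need a version of Grilliot's trick (see \cite[\S3]{K2}).

\begin{lem}[$\RCAo$]\label{grill}
Let $F:[0,1]\to\R$ be continuous, and let $(x_{i})$ and $(y_{i,n})$ be sequences in $[0,1]$ with $|y_{i,n}-x_{i}|\le2^{-n}$. There is a function $m$ such that $|F(y_{i,n})-F(x_{i})|\le2^{-k}$ for all $n\ge m(i,k)$.
\end{lem}
\begin{proof}
Rational approximations give a decidable relation $P(i,k,n)$ that holds if $|F(y_{i,n})-F(x_{i})|>2^{-k}$ and fails if this distance is at most $2^{-k-1}$. Let $w_{i,k,a}$ be $y_{i,n}$ for the least $n\ge a$ with $P(i,k,n)$, and $x_{i}$ if there is none. This is a sequence of reals, since an approximation to within $2^{-t}$ only requires inspecting $n\le t+2$. The real $|F(w_{i,k,a})-F(x_{i})|$ exceeds $2^{-k-1}$ if such an $n$ exists, and is $0$ otherwise. So $(\exists n\ge a)P(i,k,n)$ is decidable. By continuity it fails for some $a$, and we let $m(i,k)$ be the least one.
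\end{proof}

Secondly, we prove a convergence theorem in which the failure of $\ACA$ is put to use.

\begin{lem}[$\RCA+\WWKL+\neg\ACA$]\label{sample}
Let $h:2^{<\N}\to\Q\cap[0,1]$ and put $I_{n}:=2^{-n}\sum_{|\sigma|=n}h(\sigma)$. Suppose that for every sequence $(p_{i})$ in $2^{\N}$, there is a function $m$ such that $|h(\ov{p_{i}}n)-h(\ov{p_{i}}n')|\le2^{-k}$ for all $n,n'\ge m(i,k)$. Then $(I_{n})_{n\in\N}$ converges to a real.
\end{lem}
\begin{proof}
For $j\in A$, let $s(j)$ be the least $s$ with $j\in A_{s}$. Let $t(j)$ be the least $n>s(j)$ with $|I_{n}-I_{s(j)}|>2^{-j}$, if there is one. When $t(j)$ is defined, the clopen set
\[
E_{j}:=\big\{p\in2^{\N}:|h(\ov{p}\,t(j))-h(\ov{p}\,s(j))|>2^{-j-1}\big\}
\]
has measure greater than $2^{-j-1}$.

Put $N_{j}:=(j+2)2^{j+1}$, and split $p\in2^{\N}$ into sequences $p_{j,i}$, for $j\in\N$ and $i<N_{j}$, using disjoint sets of coordinates. Call $p$ \emph{bad} if, for some $j$, the number $t(j)$ is defined and no $p_{j,i}$ lies in $E_{j}$. The bad points form an effectively open set of measure at most
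\[
\textstyle\sum_{j}(1-2^{-j-1})^{N_{j}}\le\sum_{j}2^{-j-2}=\frac12.
\]
By $\WWKL$, some $p$ is not bad. The hypothesis gives a function $m^{*}$ such that $|h(\ov{p_{j,i}}n)-h(\ov{p_{j,i}}n')|\le2^{-j-1}$ for all $i<N_{j}$ and $n,n'\ge m^{*}(j)$. Hence $t(j)$ is undefined whenever $s(j)\ge m^{*}(j)$.

For every $k$, there is $j\ge k$ in $A$ with $s(j)\ge m^{*}(j)$. Otherwise $j\in A\leftrightarrow j\in A_{m^{*}(j)}$ for all $j\ge k$, and $A$ would be a set. Searching for such a $j$, we obtain $n_{k}:=s(j)$ with $|I_{n}-I_{n_{k}}|\le2^{-k}$ for all $n\ge n_{k}$. So $(I_{n})_{n\in\N}$ is Cauchy with a modulus.
\end{proof}

For binary $\sigma$, let $0.\sigma$ be the associated dyadic rational, and put $C_{\sigma}:=[0.\sigma,\ 0.\sigma+2^{-|\sigma|}]$.

\begin{thm}[$\RCAo$]\label{riemann}
The following are equivalent to $\WWKL$.
\begin{itemize}
\item Every bounded continuous $F:[0,1]\to\R$ is Riemann integrable.
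\item Every bounded cadlag $F:[0,1]\to\R$ is Riemann integrable.
\end{itemize}
\end{thm}
\begin{proof}
Assume $\WWKL$. By \eqref{F1} and \eqref{F2}, we may assume that $\ACA$ fails and that $F$ is continuous. Rescale $F$ to take values in $[0,1]$.

\smallskip

First of all, let $R_{n}:=2^{-n}\sum_{|\sigma|=n}F(0.\sigma)$, and let $h(\sigma)\in[0,1]$ be a rational within $2^{-|\sigma|}$ of $F(0.\sigma)$. Lemma \ref{grill}, with $x_{i}=0.p_{i}$ and $y_{i,n}=0.\ov{p_{i}}n$, verifies the hypothesis of Lemma \ref{sample}. So $(R_{n})_{n\in\N}$ converges to a real $I$.

\smallskip

Secondly, fix $k$. Call $\sigma$ \emph{rough} if there are rationals $u_{\sigma},v_{\sigma}\in C_{\sigma}$ with $|F(u_{\sigma})-F(v_{\sigma})|>2^{-k}$. This is a $\Sigma^{0}_{1}$-property. We claim that for some $n$, at most $2^{n-k}$ strings of length $n$ are rough.

Suppose not. For each $n$, we can then search for a set $W_{n}$ of more than $2^{n-k}$ rough strings of length $n$, together with their witnesses. Let $h(\sigma):=1$ if $|\sigma|$ is even and $\sigma\in W_{|\sigma|}$, and $h(\sigma):=0$ otherwise. Given $(p_{i})$, put $x_{i}:=0.p_{i}$. Let $y_{i,n}$ be $u_{\ov{p_{i}}n}$ if $\ov{p_{i}}n\in W_{n}$, and $x_{i}$ otherwise. Apply Lemma \ref{grill} with precision $2^{-k-1}$, and do the same with $v$ in place of $u$. This gives a function $m$ such that $\ov{p_{i}}n\notin W_{n}$ for all $n\ge m(i)$. By Lemma \ref{sample}, the means of $h$ converge. But they are $0$ for odd $n$ and exceed $2^{-k}$ for even $n$, a contradiction.

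\smallskip

Thirdly, take $n$ as in the claim and a tagged partition of mesh at most $2^{-n-k}$. The cells with a multiple of $2^{-n}$ in their interior have total length at most $2^{-k}$. So do the cells inside some $C_{\sigma}$ with $\sigma$ rough of length $n$. Every other cell lies in some $C_{\sigma}$ of this length on which, by continuity, $F$ varies by at most $2^{-k}$. Hence the Riemann sum is within $3\cdot2^{-k}$ of $R_{n}$. This applies in particular to $R_{n'}$ for $n'\ge n+k$, so the Riemann sum is within $6\cdot2^{-k}$ of $I$.

\smallskip

Finally, the reversal is the second-order one. Let $K$ be a binary tree with no path and at least $\varepsilon2^{n}$ nodes at each level $n$. For each minimal $\kappa\notin K$, let $F$ on $C_{\kappa}$ be the tent of height $1$ vanishing at the endpoints. Each point of $[0,1]$ has a neighbourhood covered by at most two such intervals. So $F$ is given by a code, and is a continuous third-order function by \cite[Theorem 2.2]{NS}. For $\sigma\in K$, it takes both values $0$ and $1$ on $C_{\sigma}$. Thus every dyadic partition carries two Riemann sums that differ by at least $\varepsilon$.
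\end{proof}

The previous proof gives no way of finding $n$ from $k$. If $F$ has a code, there is one. Consider the strings $\sigma$ for which the code has not shown, within $|\sigma|$ steps, that $F$ varies by at most $2^{-k}$ on some $C_{\tau}$ with $\tau\subseteq\sigma$. They form a tree with no path, so by $\WWKL$ we can search for a level $n$ with at most $2^{n-k}$ nodes. Hence $\WWKL$ provides a modulus of integrability for bounded \emph{coded} functions. For third-order functions it does not.

\begin{thm}\label{nomod}
There is an $\omega$-model of $\RCAo+\QFAC^{0,1}+\WWKL$ containing a uniformly continuous $F:[0,1]\to[0,1]$ that has no modulus of integrability, and hence no code.
\end{thm}
\begin{proof}
By the hyperimmune-free basis theorem, there is a random set $R$ such that every $R$-computable function is bounded by a computable one. Let $S:=S_{R}$. By \eqref{F2} and \eqref{F4}, $\B(S)$ satisfies the stated axioms, and $S$ contains no set of PA degree.

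\smallskip

First of all, fix a non-empty effectively closed $P\subset(0,1)$ all of whose members have PA degree. Let $(U_{n})_{n\in\N}$ be a computable list of bounded open rational intervals with union $\R\setminus(P+\mathbb{Z})$. The points of $P$ are irrational. So we can compute non-degenerate closed rational intervals $H_{t}\subset(0,1)$ such that $H_{t}+\mathbb{Z}$ is disjoint from $U_{0}\cup\dots\cup U_{t}$. Let $b_{t}$ be the function of period $1$ that is a tent of height $1$ on $H_{t}$ and vanishes on the rest of $[0,1]$. For a name of a real $u$ in $S$, let $L(u)$ be the first $n$ found with $u\in U_{n}$. Then $b_{t}(u)=0$ for all $t\ge L(u)$.

\smallskip

Secondly, let $(\varphi_{e})_{e\in\N}$ list the partial computable functions, with outputs bounded by running times. Identify the numbers $\alpha$ with the triples $(j,D,n)$, where $D\subseteq\{0,\dots,j-1\}$. Call $\alpha=(j,D,n)$ \emph{ready at stage $t$} if $\alpha\le t$ and, within $t$ steps:
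\begin{itemize}
\item $\ell_{\alpha}:=\varphi_{j}(\alpha)$ converges;
\item $\varphi_{e}(\ell_{\alpha})$ converges for every $e\in D$;
\item no $\varphi_{e}$ with $e<j$ and $e\notin D$ converges on all of $0,\dots,n$.
\end{itemize}
At the first stage at which a triple with first entry $j$ is ready, the least such triple $\alpha$ \emph{acts}; call this stage $t_{\alpha}$. So at most one triple acts for each $j$. One does act if $\varphi_{j}$ is total, since $(j,D,n)$ is eventually ready when $D$ is the set of total $e<j$ and $n$ is large.

Let $Z(\alpha,u)$ be the canonically computed name of $b_{t_{\alpha}}(2^{\ell_{\alpha}}u)$ in case
\begin{equation}\label{act}
\alpha\text{ acts and }t_{\alpha}<L(2^{\ell_{\alpha}}u),
\end{equation}
and a fixed name of $0$ otherwise. As a real, $Z(\alpha,u)$ equals $b_{t_{\alpha}}(2^{\ell_{\alpha}}u)$ if $\alpha$ acts and $0$ if not. Define
\[
\textstyle F(x):=\sum_{\alpha}2^{-\alpha}Z\big(\alpha,\min(1,\max(0,2^{\alpha+1}x-1))\big).
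\]
The $\alpha$-th term is piecewise linear and vanishes outside $(2^{-\alpha-1},2^{-\alpha})$. Hence $F$ maps into $[0,1]$ and is uniformly continuous.

\smallskip

Thirdly, we show that $F$ belongs to $\B(S)$. It suffices to show that the names $Z(\alpha,u_{i})$ form a double sequence in $S$, for each sequence of reals $(u_{i})$ in $S$. For this, we only need a function of $\alpha$ and $i$, in $S$, that bounds $t_{\alpha}$ whenever \eqref{act} holds for $u_{i}$. Choose a total $\varphi_{e}$ with $\varphi_{e}(\ell)\ge L(2^{\ell}u_{i})$ for all $i\le\ell$. Suppose that \eqref{act} holds for $\alpha=(j,D,n)$ and $u_{i}$.
\begin{itemize}
\item If $j\le e$, then $\alpha$ is one of finitely many triples that act, so a constant bounds $t_{\alpha}$.
\item If $j>e$ and $e\notin D$, then $t_{\alpha}$ is below the time that $\varphi_{e}$ needs to converge on $0,\dots,n$.
\item If $e\in D$, then $t_{\alpha}\ge\varphi_{e}(\ell_{\alpha})$, so \eqref{act} forces $\ell_{\alpha}<i$. Hence $t_{\alpha}<\max_{\ell<i}L(2^{\ell}u_{i})$.
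\end{itemize}

Finally, suppose that $g\in S$ is a modulus of integrability for $F$. Choose a total $\varphi_{j}$ with $\varphi_{j}(\alpha)\ge g(2\alpha+2)$ for all $\alpha$, and let $\alpha$ be the triple that acts for $j$. Consider the uniform partition of mesh $2^{-\alpha-1-\ell_{\alpha}}\le2^{-g(2\alpha+2)}$. On each of its cells inside $[2^{-\alpha-1},2^{-\alpha}]$, the function $F$ takes both values $0$ and $2^{-\alpha}$ at rational points. So two of its Riemann sums differ by $2^{-2\alpha-1}$, which contradicts the choice of $g$.
\end{proof}

We finish with the questions that our results leave open.

\begin{rem}
Theorem \ref{main} is exact, but we have not identified $\BM$ with a previously studied principle. We do not know whether $\IS$ can be omitted from the implication $\BM\to\DOM$. Also, Corollary \ref{zoo} rules out every theory with an $\omega$-model in which both $\WKL$ and $\DOM$ fail, but we have not decided whether Ramsey's theorem for pairs yields $\CODE([0,1])$.
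\end{rem}

\end{document}
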